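\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\ca}{\mathrm C^*}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Splitting off the periodicity]{Splitting off the periodicity of a higher rank graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
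For a class of $k$-graphs $\Lambda$, Yang embedded $\ca(\Lambda)$ into $\ca(\Lambda/\!\sim)\otimes\ca(\Per\Lambda)$. We give necessary and sufficient conditions for the two algebras to be isomorphic. For finite cofinal graphs of any rank, they are isomorphic exactly when their K-groups and unit classes agree. When $\Per\Lambda$ has rank at least $k-1$, a diagonal-preserving isomorphism exists exactly when the period group of each infinite path is torsion-free modulo $\Per\Lambda$; the bound on the rank is sharp. We also obtain a determinant test from counts of periodic paths. It decides the question for all periodic single-vertex $2$-graphs, and gives counterexamples to a tensor decomposition stated by Davidson and Yang. Finally, we exhibit a finite $2$-graph whose C*-algebra has no Cartan subalgebra.
\end{abstract}

\subjclass[2020]{46L05, 46L80, 37B10}
\keywords{$k$-graph, periodicity, pushout, tensor product, Cartan subalgebra}
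\maketitle

\section{Introduction}

Let $\Lambda$ be a $k$-graph whose periods form a group $\Per\Lambda$. It is natural to ask whether the periodicity contributes nothing more to $\ca(\Lambda)$ than a tensor factor $\ca(\Per\Lambda)$. Kumjian and Pask found such a decomposition for certain pullbacks \cite{KP}, and Davidson and Yang stated one for all single-vertex graphs \cite{DY1,DY2}. Building on \cite{CKSS}, Yang considered graphs with property \textsf W and $\Lambda^0_{\Per}=\Lambda^0$, and obtained an embedding
\begin{equation}\label{E:emb}
\ca(\Lambda)\hookrightarrow\ca(\Lambda/\!\sim)\otimes\ca(\Per\Lambda),
\end{equation}
where $\Lambda/\!\sim$ is the aperiodic pushout \cite[Theorem 3.2 and Corollary 5.4]{Y1}. It is onto when $\bZ^k/\Per\Lambda$ is torsion-free, and an example of Sims is given there as evidence that no more can be expected. Sims and Williams later identified $\ca(\Lambda)$ as an induced algebra \cite{SW}. This makes it a locally trivial bundle over a torus, but does not say when the bundle is trivial.

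In this paper we determine when the two sides of \eqref{E:emb} are isomorphic, in which case we say that $\ca(\Lambda)$ \emph{splits}. We work with a class that contains Yang's graphs and all cofinal graphs. There are three main results.

The first concerns isomorphisms that preserve the diagonal. If $\Per\Lambda$ has rank at least $k-1$, as it does for every periodic $2$-graph in the class, then one exists if and only if $\Per(x)/\Per\Lambda$ is torsion-free for every infinite path $x$ (Theorem \ref{T:diag}). So torsion in $\bZ^k/\Per\Lambda$ matters only when some path realizes it. In particular, Sims's example splits. The criterion fails in rank $k-2$.

The second concerns arbitrary isomorphisms and has no restriction on the rank. If $\Lambda$ is finite and cofinal, then $\ca(\Lambda)$ splits if and only if the two sides have isomorphic K-theory, including the class of the unit (Theorem \ref{T:K}).

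The third makes this explicit in rank $k-1$. To each torsion element $g$ of $\bZ^k/\Per\Lambda$ we attach an integer polynomial $\Delta_g$ that counts periodic paths. The condition that $\Delta_g(1)=\pm1$ for all $g\neq0$ is sufficient for splitting, and it is necessary when $K_0(\ca(\Lambda))$ is finite (Theorem \ref{T:det}). As a consequence, there is a periodic $2$-graph with one vertex and three edges of each colour whose algebra is not $C(\bT)\otimes\mathfrak A$ for any simple $\mathfrak A$. The decomposition in \cite{DY1,DY2} therefore needs an additional hypothesis.

Yang used \eqref{E:emb} to show that the cycline subalgebra $\M$ is a MASA with a faithful expectation. It is now known that $\M$ is always a MASA, and that it is Cartan exactly when the interior of the isotropy of the path groupoid is closed, which can fail \cite{BNRSW}; see also \cite{Y2,BLY}. This leaves open the possibility that some other subalgebra is Cartan. We show that there may be none (Theorem \ref{T:noCartan}). Type I algebras without Cartan subalgebras appear in \cite{LR}, but we know of no earlier example among $k$-graph algebras.

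Section 2 collects background, mostly from \cite{CKSS,SW,Y1}. Section 3 treats diagonal-preserving isomorphisms, using the reconstruction theorem of \cite{CRST}. Section 4 proves the K-theoretic criterion, using a trivialization theorem of Dadarlat \cite{Da}. Section 5 contains the determinant test, and Section 6 the graph with no Cartan subalgebra.

\subsection*{Notation and Conventions}
All $k$-graphs are row-finite and source-free, and \emph{finite} means that $\Lambda^0$ is finite. We write $\epsilon_1,\dots,\epsilon_k$ for the standard basis of $\bZ^k$, and $\one$ for their sum. Maps on $K_*=K_0\oplus K_1$ preserve the grading. Results of \cite{Y1} are numbered as in the arXiv version.

\section{Uniform $k$-Graphs}

Let $\Lambda$ be a $k$-graph with infinite path space $X$ and cylinder sets $Z(\mu)$. Its path groupoid
\[
G=\{(x,m-n,y): m,n\in\bN^k,\ \sigma^mx=\sigma^ny\}
\]
is Hausdorff and amenable, and has a basis of compact open bisections $Z(\mu,\nu)=\{(\mu x,d(\mu)-d(\nu),\nu x)\}$. We identify $A:=\ca(\Lambda)$ with $\ca(G)$, so that the diagonal is $C_0(X)$ \cite{KP}. Write $\mu\sim\nu$ if $s(\mu)=s(\nu)$ and $\mu x=\nu x$ for all $x\in Z(s(\mu))$. Put
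\begin{align*}
\Per\Lambda&=\{d(\mu)-d(\nu):\mu\sim\nu\},\qquad \Per(x)=\{n:(x,n,x)\in G\},\\
\Sigma_v&=\{(m,n)\in\bN^k\times\bN^k:\sigma^m=\sigma^n\text{ on }Z(v)\}.
\end{align*}
Each $\Sigma_v$ is a symmetric relation and a monoid, and $\Sigma_v\subseteq\Sigma_w$ if $v\Lambda w\ne\varnothing$. By \cite[Theorem 4.3]{Y1},
\[
\Sigma:=\bigcup_v\Sigma_v=\{(m,n):m-n\in\Per\Lambda\}.
\]
Let $V=\{v:\Sigma_v=\Sigma\}$. The set $X_V$ of paths with range in $V$ is clopen, and every shift maps it into itself.

\begin{defn}
We call $\Lambda$ \emph{uniform} if every infinite path passes through $V$.
\end{defn}

In that case $V\neq\varnothing$, so $\Per\Lambda$ is a group. The argument for the next lemma comes from \cite{CKSS}.

\begin{lem}
If $\Lambda^0_{\Per}=\Lambda^0$ in the sense of \cite{Y1}, or if $\Lambda$ is cofinal, then $\Lambda$ is uniform.
\end{lem}

\begin{proof}
In the first case $V=\Lambda^0$ by \cite[Corollary 4.7]{Y1}. In the second, for each $x\in X$ the set $\Sigma$ is the directed union of the $\Sigma_{x(n)}$. Hence $\Per\Lambda$ is a group, and $\Sigma$ is a finitely generated monoid by Gordan's lemma. So $\Sigma=\Sigma_{x(n)}$ for some $n$.
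\end{proof}

\textbf{Until Section 6, $\Lambda$ is uniform.} Let $H=\Per\Lambda$ have rank $r$, and let $q:\bZ^k\to Q=\bZ^k/H$ be the quotient map. Let $F$ be the torsion subgroup of $Q$, and put $\bar H=q^{-1}(F)$ and $P=q(\bN^k)$. On $X_V$ the shifts define an action $p\mapsto\sigma^p$ of $P$.

The interior of the isotropy of $G$ is $\{(x,h,x):x\in X,\ h\in H\}$. Indeed, if $Z(\mu,\nu)$ consists of isotropy, then $\mu\sim\nu$. Conversely, if $x(p)\in V$ and $m-n\in H$, then $\sigma^{p+m}=\sigma^{p+n}$ on $Z(x(0,p))$. This interior is closed. So $\M\cong C_0(X)\otimes\ca(H)$ is Cartan by \cite{BNRSW}, and by \cite[Section 2]{SW} the quotient
\[
\G=\{(x,q(n),y):(x,n,y)\in G\}
\]
is a Hausdorff, \'etale, amenable, topologically principal groupoid. Put $B=\ca(\G)$, and let $\kappa:A\to B$ be the quotient map. Under Yang's hypotheses, $\G$ is the path groupoid of the pushout \cite[Proposition 4.9 and Theorem 5.2]{Y1}, and so $B=\ca(\Lambda/\!\sim)$.

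\begin{defn}
We say that $A$ \emph{splits} if $A\cong B\otimes\ca(H)$. It \emph{splits diagonally} if some such isomorphism carries $C_0(X)$ onto $C_0(X)\otimes1$.
\end{defn}

Fix a decomposition $\bZ^k=\bar H\oplus H'$, so that $Q=F\oplus q(H')$. The $F$-component of the middle coordinate is a cocycle $c_F:\G\to F$, and gives an action of $\widehat F$ on $B$. The following is a form of the induced algebra picture in \cite{SW}.

\begin{prop}\label{P:torus}
There are generators $\beta_1,\dots,\beta_r$ of $\widehat F$ such that
\[
A\cong\{\xi\in C(\bR^r,B):\xi(t+\epsilon_i)=\beta_i(\xi(t))\text{ for all }t,i\},
\]
with $\kappa$ corresponding to evaluation at $0$.
\end{prop}

\begin{proof}
Recording the image in $\G$ and the $\bar H$-component of the middle coordinate identifies $G$ with the kernel of the cocycle $(\gamma,h)\mapsto c_F(\gamma)-q(h)$ on $\G\times\bar H$. Thus $A$ is the fixed point algebra of the associated action of $\widehat F$ on $B\otimes\ca(\bar H)$. Choose a basis $h_1,\dots,h_r$ of $\bar H$ such that $d_1h_1,\dots,d_rh_r$ is a basis of $H$. Identify $\ca(\bar H)$ with $C(\bR^r/\bigoplus_i d_i\bZ)$ by sending $h_i$ to $e^{2\pi\mathrm it_i/d_i}$, and let $\beta_i(q(h_j))=e^{2\pi\mathrm i\delta_{ij}/d_i}$. The fixed points are the displayed functions.
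\end{proof}

\section{Retractions and a Splitting Theorem}

A \emph{retraction} is a continuous homomorphism $R:G\to H$ such that $R(x,h,x)=h$ for all $x\in X$ and $h\in H$.

\begin{prop}\label{P:retract}
The algebra $A$ splits diagonally if and only if there is a retraction. There is one whenever $F=0$ or $X$ is discrete.
\end{prop}

\begin{proof}
A retraction and the quotient map together give an isomorphism $G\to\G\times H$, and hence a diagonal splitting.

For the converse we use \cite[Theorem 3.3]{CRST}. It says that two second countable Hausdorff \'etale groupoids, in each of which the interior of the isotropy is torsion-free and abelian, are isomorphic if there is a diagonal-preserving isomorphism of their reduced C*-algebras. So a diagonal splitting gives $G\cong\G\times H$. Let $R_0:G\to H$ be the second coordinate. The interior of the isotropy of $\G\times H$ is $X\times H$, so $\tau_x(h)=R_0(x,h,x)$ defines an automorphism $\tau_x$ of $H$. The map $x\mapsto\tau_x$ is locally constant because $H$ is finitely generated. It is constant on orbits because $H$ is abelian. Hence $R(\gamma)=\tau_{s(\gamma)}^{-1}(R_0(\gamma))$ is a retraction.

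If $F=0$, project the middle coordinate onto $H$. If $X$ is discrete, then so is $G$, and $\Per(x)=H$ for all $x$. Choose a base point in each orbit, and for each $x$ an element $(x,n_x,x_0)\in G$ with $x_0$ a base point. Then $R(x,n,y)=n-n_x+n_y$ is a retraction.
\end{proof}

When $r=k-1$, we shall build retractions from paths indexed by a half-space.

\begin{lem}\label{L:half}
Suppose that $r\ge k-1$ and that $X$ is not discrete. Then $r=k-1$, and there are a surjection $\ell:Q\to\bZ$ with kernel $F$ and an element $c\in P$ such that $Q_+:=\ell^{-1}(\bN)$ satisfies
\[
c+Q_+\subseteq P\subseteq Q_+.
\]
\end{lem}

\begin{proof}
If $P=Q$, then $m+\one\in H$ for some $m\in\bN^k$. Each $x\in X_V$ is then determined by $x(0,m+\one)$, so $X_V$ is discrete, and hence so is $X$. Thus $P\neq Q$. Since $P$ generates $Q$ as a group, $Q$ is infinite and $r=k-1$.

Choose $\ell$ with kernel $F$ so that $\ell(p)>0$ for some $p\in P$. The monoid $P$ maps onto the finite group $Q/\bZ p$. So for some $N$ it contains every $a$ with $\ell(a)\geq N$. If it also contained an element on which $\ell$ is negative, it would equal $Q$. Now take any $c$ with $\ell(c)\ge N$.
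\end{proof}

In the situation of the lemma, let $t$ be the generator of $q(H')$ with $\ell(t)=1$, so that $Q_+=\bN t\oplus F$. Give
\[
Y=\{y:Q_+\to X_V\mid y(a+p)=\sigma^py(a)\text{ for all }a\in Q_+,\ p\in P\}
\]
the product topology. The monoid $Q_+$ acts on $Y$ by $(T^by)(a)=y(a+b)$, and $F$ acts by homeomorphisms. Define continuous maps $\rho:Y\to X_V$ and $\theta:X_V\to Y$ by $\rho(y)=y(0)$ and $\theta(x)(a)=\sigma^{c+a}x$. They form a shift equivalence in the sense of symbolic dynamics: for $p\in P$,
\begin{equation}\label{E:se}
\rho T^p=\sigma^p\rho,\qquad \theta\sigma^p=T^p\theta,\qquad\rho\theta=\sigma^c,\qquad\theta\rho=T^c.
\end{equation}

\begin{lem}\label{L:free}
The group $F$ acts freely on $Y$ if and only if $\Per(x)/H$ is torsion-free for every $x\in X$.
\end{lem}

\begin{proof}
Let $g\in F$. If $T^gy=y$, then $\sigma^{c+g}\rho(y)=\sigma^c\rho(y)$, so $g\in\Per(\rho(y))/H$. Conversely, let $g\in\Per(x)/H$. After shifting $x$, we may assume that $x\in X_V$ and $\sigma^{p+g}x=\sigma^px$ with $p,p+g\in P$. Then $T^g$ fixes $T^p\theta(x)$ by \eqref{E:se}.
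\end{proof}

\begin{thm}\label{T:diag}
Let $\Lambda$ be a uniform $k$-graph such that $\Per\Lambda$ has rank at least $k-1$. Then $\ca(\Lambda)$ splits diagonally if and only if $\Per(x)/\Per\Lambda$ is torsion-free for every infinite path $x$.
\end{thm}

\begin{proof}
A retraction makes $\Per(x)/H$ a direct summand of $\Per(x)\subseteq\bZ^k$. This proves necessity.

For sufficiency, we may assume by Proposition \ref{P:retract} that $X$ is not discrete. Then $F$ acts freely on $Y$. Cover $Y$ by clopen sets $U_1,U_2,\dots$, each having pairwise disjoint $F$-translates. The translates of the open set
\[
U=\bigcup_i\Big(U_i\setminus F(U_1\cup\dots\cup U_{i-1})\Big)
\]
partition $Y$. Setting $u=g$ on $T^gU$ gives a continuous map $u:Y\to F$ with $u(T^gy)=u(y)+g$. Consequently
\[
\phi(y)=t+u(y)-u(T^ty)
\]
is locally constant and $F$-invariant. Compose $u$ and $\phi$ with a fixed set-theoretic section of $q$ to get $\tilde u,\tilde\phi:Y\to\bZ^k$. For $a=mt+g\in Q_+$ put
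\[
\Psi(a,y)=\sum_{i=0}^{m-1}\tilde\phi(T^{it}y)-\tilde u(y)+\tilde u(T^ay).
\]
Then
\begin{equation}\label{E:Psi}
q(\Psi(a,y))=a,\qquad\Psi(a+b,y)=\Psi(a,y)+\Psi(b,T^ay).
\end{equation}
The first identity follows by telescoping, and the second from the $F$-invariance of $\tilde\phi$.

For $x,x'\in X_V$ with $\sigma^mx=\sigma^nx'$, define
\[
R(x,m-n,x')=m-n-\Psi(q(m),\theta x)+\Psi(q(n),\theta x').
\]
By \eqref{E:se} and \eqref{E:Psi}, this lies in $H$ and is unchanged when $(m,n)$ is replaced by $(m+p,n+p)$. So $R$ is a well-defined, locally constant homomorphism on $G|_{X_V}$. If $x=x'$ and $m-n\in H$, the last two terms cancel. Thus $R(x,h,x)=h$.

Finally, for $x\in X$ let $p(x)\in\bN\one$ be least with $x(p(x))\in V$. Composing $R$ with the continuous homomorphism
\[
G\to G|_{X_V},\qquad(x,n,x')\mapsto\big(\sigma^{p(x)}x,\ n-p(x)+p(x'),\ \sigma^{p(x')}x'\big)
\]
gives a retraction.
\end{proof}

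\begin{eg}
Sims's $2$-graph \cite[Example 5.5]{Y1} is strongly connected and has $H=\bZ(2,0)$. It has exactly one loop of degree $(1,0)$, at a vertex $u$, and no loop of degree $(0,1)$. If $\Per(x)/H$ had torsion, some shift $y$ of $x$ would satisfy $\sigma^{(1,0)}y=y$. Every vertex of $y$ would then be $u$, which requires a loop of degree $(0,1)$. Hence
\[
\ca(\Lambda)\cong\ca(\Lambda/\!\sim)\otimes C(\bT)
\]
by a diagonal-preserving isomorphism. The calculation in \cite{Y1} excludes only isomorphisms of a prescribed form on the generators.
\end{eg}

The next example shows that $k-1$ cannot be replaced by $k-2$.

\begin{eg}
Let $\Theta$ be the single-vertex $2$-graph with edges $a_0,a_1$ of degree $(1,0)$, edges $f_0,f_1,g$ of degree $(0,1)$, and relations
\[
a_ig=ga_i,\qquad a_if_j=f_{j+1}a_{i+1}\qquad(i,j\in\bZ_2).
\]
It is aperiodic, because $\log2/\log3$ is irrational \cite{DY1}. The rules $\eta(a_i)=\eta(f_i)=i$ and $\eta(g)=0$ define a functor to $\bZ_2$, and hence a cocycle $\eta$ on the path groupoid $G_\Theta$.

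Let $\Lambda$ be the skew product of $\Theta\times\bN$ by $(\lambda,n)\mapsto\eta(\lambda)+n\in\bZ_2$. This is a strongly connected $3$-graph with two vertices and $H=\bZ(0,0,2)$. The reduction of $G$ to the paths with range $0$ is
\[
\{(\gamma,n)\in G_\Theta\times\bZ:n\equiv\eta(\gamma)\bmod 2\}.
\]
So each $\Per(x)/H$ embeds in $\bZ^2$, and is torsion-free.

Suppose that $R$ is a retraction, viewed as taking values in $2\bZ$. Then $\tilde\eta(\gamma)=n-R(\gamma,n)$ is a well-defined continuous integer cocycle on $G_\Theta$ that lifts $\eta$. Let $x_i=a_iga_ig\cdots$ and $\gamma_i=(x_i,(1,0),x_i)$. Since $a_0^2f_0=f_0a_1^2$, the path $y_N=g^Nf_0x_1$ satisfies $a_0^2y_N=y_N$. The elements $(y_N,(2,0),y_N)$ are conjugate to $\gamma_1^2$ and converge to $\gamma_0^2$. Thus $\tilde\eta(\gamma_0)=\tilde\eta(\gamma_1)$, which contradicts $\eta(\gamma_i)=i$. So $\ca(\Lambda)$ does not split diagonally.
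\end{eg}

\section{K-Theory}

In this section $\Lambda$ is finite and cofinal, and $r$ is arbitrary. Evans \cite{Ev} gives a spectral sequence converging to $K_*(A)$, whose nonzero $E^2$-terms are homology groups of the Koszul complex on $\bZ^{\Lambda^0}$ determined by the coordinate matrices. In particular, $K_*(A)$ is finitely generated.

\begin{lem}\label{L:Kirch}
The algebra $B$ is simple and unital. If $X$ is infinite, then $B$ is a Kirchberg algebra satisfying the UCT.
\end{lem}

\begin{proof}
The groupoid $\G$ is minimal, topologically principal and amenable, and $X$ is compact. So $B$ is simple, nuclear and unital, and it satisfies the UCT by \cite{Tu}.

Let $X$ be infinite. By minimality and compactness it has no isolated points. Since $\Lambda^0$ is finite, there is a cycle $\mu$ of degree at least $\one$. If $Z(\mu)=Z(s(\mu))$, this open set would be $\{\mu^\infty\}$. So the sets $Z(\mu^j)$ decrease strictly. They form a neighbourhood base at $\mu^\infty$, and $Z(\mu^{j+1},\mu^j)$ carries each onto the next. By minimality, every nonempty open set contains the image of some $Z(\mu^j)$ under a compact open bisection. Hence $\G$ is locally contracting, and $B$ is purely infinite by \cite[Proposition 2.4]{AD}.
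\end{proof}

An abstract isomorphism of K-groups need not have anything to do with $\kappa$. A counting argument, in the spirit of Miyata's splitting theorem for modules \cite{Mi}, connects the two.

\begin{lem}\label{L:count}
If $K_*(A)\cong K_*(B\otimes C(\bT^r))$, then $\kappa_*:K_*(A)\to K_*(B)$ has a right inverse.
\end{lem}

\begin{proof}
Let $A_j$ be the algebra of restrictions to $\bR^j\times\{0\}$ of the functions in Proposition \ref{P:torus}. Then $A_0=B$, $A_r=A$, and there are mapping torus extensions
\begin{equation}\label{E:mt}
0\to C_0(\bR)\otimes A_{j-1}\to A_j\to A_{j-1}\to0.
\end{equation}
By hypothesis $K_*(B)$ is finitely generated. Hence so are $K_*(A_j)$ and $K_*(J)$, where $J=\ker\kappa$.

Fix $n\geq2$, and let $\nu(C)$ be the order of $K_*(C;\bZ_n)$. Writing $[n]$ for $n$-torsion, we have natural exact sequences
\begin{equation}\label{E:bock}
0\to K_i(C)/nK_i(C)\to K_i(C;\bZ_n)\to K_{i+1}(C)[n]\to0.
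\end{equation}
So $\nu(C)$ depends only on $K_*(C)$, and the hypothesis gives $\nu(A)=\nu(B)^{2^r}$. The boundary map of \eqref{E:mt} is an endomorphism $\partial_j$ of the finite group $K_*(A_{j-1};\bZ_n)$, and
\[
\nu(A_j)=|\ker\partial_j|\,|\coker\partial_j|=|\ker\partial_j|^2\le\nu(A_{j-1})^2.
\]
Equality must hold for each $j$, so every $\partial_j$ vanishes. Thus $\kappa$ induces a surjection on $K_*(\,\cdot\,;\bZ_n)$, for every $n$.

The boundary map of $0\to J\to A\to B\to0$ therefore vanishes with $\bZ_n$ coefficients. By \eqref{E:bock}, the integral boundary map has range in $\bigcap_nnK_*(J)=0$. So $\kappa_*$ is onto. Again by \eqref{E:bock}, it maps $K_i(A)[n]$ onto $K_i(B)[n]$. Write $K_i(B)$ as a direct sum of cyclic groups. Each generator then lifts to an element of the same order, and these lifts define a right inverse.
\end{proof}

We use the unital form of \cite[Theorem 1.2]{Da}, proved in the same paper, in the following special case.

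\smallskip
\emph{Let $C$ be a separable unital continuous field of Kirchberg algebras over a finite-dimensional compact metrizable space $Z$. Let $D$ be a unital UCT Kirchberg algebra with finitely generated K-theory. If some $\omega\in KK(D,C)$ sends $[1]$ to $[1]$ and induces a KK-equivalence to every fibre, then $C\cong C(Z)\otimes D$.}

\begin{thm}\label{T:K}
For a finite cofinal $k$-graph $\Lambda$, the following are equivalent.
\begin{itemize}
\item[(i)] $\ca(\Lambda)$ splits.
\item[(ii)] $\ca(\Lambda)\cong C(Z)\otimes D$ for some compact Hausdorff $Z$ and simple $D$.
\item[(iii)] $\kappa_*$ has a right inverse sending $[1]$ to $[1]$.
\item[(iv)] There is an isomorphism $K_*(\ca(\Lambda))\cong K_*(B\otimes\ca(\Per\Lambda))$ sending $[1]$ to $[1]$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (i) implies (ii) and (iv).

(ii) $\Rightarrow$ (iii): Since $B$ is simple, $\ker\kappa$ is a maximal ideal. It is therefore the kernel of evaluation at a point of $Z$. The constant functions give a unital $*$-homomorphism that is a right inverse of $\kappa$.

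(iv) $\Rightarrow$ (iii): Lemma \ref{L:count} gives a right inverse $\alpha$. The map $b\mapsto b\otimes1$ and the isomorphism in (iv) give a homomorphism $\psi:K_*(B)\to K_*(A)$ with $\psi[1]=[1]$. Then $\alpha+(1-\alpha\kappa_*)\psi$ is a right inverse sending $[1]$ to $[1]$.

(iii) $\Rightarrow$ (i): If $X$ is finite, use Proposition \ref{P:retract}. Otherwise Lemma \ref{L:Kirch} applies, and $K_*(B)$ is finitely generated because it is a quotient of $K_*(A)$. By the UCT, the right inverse is induced by some $\omega\in KK(B,A)$. By Proposition \ref{P:torus}, $A$ is a continuous field over $\bT^r$ with fibre $B$, and each evaluation is homotopic to $\kappa$. So the product of $\omega$ with any evaluation induces the identity on $K_*(B)$, and is a KK-equivalence by the UCT. Dadarlat's theorem gives $A\cong C(\bT^r)\otimes B$.
\end{proof}

\section{Periodic Paths}

In this section $\Lambda$ is finite and cofinal, $r=k-1$, and $X$ is infinite. Then $X$ is not discrete, and we use the notation $\ell,t,Y,T$ of Section 3.

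A \emph{two-sided path} is a map $w:\bZ^k\to X$ with $w(n+m)=\sigma^mw(n)$ for all $n\in\bZ^k$ and $m\in\bN^k$. By compactness, some shift maps $X$ into $X_V$. So $w$ takes values in $X_V$ and factors through $Q$. For $g\in F$ and $a\in Q$ with $\ell(a)\geq1$, let $N(a,g)$ be the number of two-sided paths that are invariant under translation by both $a$ and $g$. Put
\[
\Delta_g(z)=\exp\Big(-\sum_{n\ge1}\frac{z^n}{n|F|}\sum_{\ell(a)=n}N(a,g)\Big).
\]
Lemma \ref{L:zeta} will show that the counts are finite and that $\Delta_g\in\bZ[z]$.

\subsection{A directed graph model}

\begin{lem}\label{L:E}
There is a finite source-free directed graph $E$, with an action of $F$, and an $F$-equivariant homeomorphism $Y\cong E^\infty$ that carries $T^t$ to the shift.
\end{lem}

\begin{proof}
An infinite path in $\Lambda$ is the same thing as a family of unit cubes, indexed by $\bN^k$, that agree on common faces. So the formula $\xi(a)=y(a)(0,\one)$ identifies $Y$ with the set of arrays $\xi:Q_+\to V\Lambda^{\one}$ such that
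\[
\xi(a)(\epsilon_i,\one)=\xi(a+q(\epsilon_i))(0,\one-\epsilon_i)\qquad(a\in Q_+,\ 1\le i\le k).
\]
Regard $(\xi(mt+g))_{g\in F}$ as the $m$th letter of a sequence. The alphabet is finite, $F$ acts letter by letter, and $T^t$ is the shift. Each constraint involves at most $N+1$ consecutive letters, where $N=\max_i\ell(q(\epsilon_i))$. Let $E^0$ and $E^1$ be the words of lengths $N$ and $N+1$ that occur in $Y$, with prefix as range and suffix as source.
\end{proof}

Fix any graph $E$ with these properties, and let $\bar H$ act on it through $F$.

\begin{prop}\label{P:Morita}
There are Morita equivalences
\[
A\sim\ca(E)\rtimes\bar H,\qquad B\sim\ca(E)\rtimes F.
\]
On K-theory, they carry $\kappa$ to the natural quotient map and the action of $\widehat F$ to the dual action. The class $[1_A]$ is carried to a sum of classes of vertex projections $p_v$, $v\in E^0$.
\end{prop}

\begin{proof}
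By Lemma \ref{L:E}, each $T^a$ is a local homeomorphism. So $\rho$ and $\theta$ are locally injective by \eqref{E:se}. Let $U\subseteq Y$ be open, with $\rho(U)$ contained in an open set $W$ on which $\theta$ is injective. Then $\rho(U)=W\cap\theta^{-1}(T^cU)$ is open. Hence $\rho$ is a local homeomorphism. Its range contains $\sigma^c(X_V)$, and so meets every orbit.

Pull back $G$ and $\G$ along $\mathrm{id}\sqcup\rho:X\sqcup Y\to X$. In each of the resulting ample groupoids, $X$ and $Y$ are full compact open sets of units, and the reduction to $X$ is the original groupoid. By \eqref{E:se}, we have $(\rho y,a,\rho y')\in\G$ if and only if $T^by=T^{b'}y'$ for some $b,b'\in Q_+$ with $a=b-b'$. So the reductions to $Y$ are the semidirect products of the path groupoid of $E$ by $\bar H$ and by $F$. These identifications are continuous bijections between \'etale groupoids over $Y$, and hence homeomorphisms.

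The algebras in question are thus full corners, and the corner inclusions commute with the quotient maps and with $\widehat F$. Finally, $X$ has a finite partition into compact open sets, each carried by a bisection onto a cylinder of $E^\infty$. Each such cylinder is equivalent to a vertex cylinder.
\end{proof}

We compute the K-theory by the standard method for such crossed products; compare \cite{De}. For $S=\bar H$ or $S=F$, the algebra $\ca(E)\rtimes S$ is the Cuntz--Pimsner algebra of the correspondence $C(E^1)\rtimes S$ over $C(E^0)\rtimes S$ \cite{HN}. Put $L_S=K_0(C(E^0)\rtimes S)$. The Pimsner sequence \cite[Theorem 8.6]{Ka} contains
\begin{equation}\label{E:Pim}
K_1(\ca(E)\rtimes S)\to L_S\xrightarrow{\,1-M_S\,}L_S\to K_0(\ca(E)\rtimes S),
\end{equation}
where $M_S$ is induced by the correspondence. It comes from the Toeplitz extension, and so is natural for the quotient $\bar H\to F$ and for the dual action. Write $L=L_F$ and $M=M_F$. Since $C(E^0)\rtimes F$ is finite-dimensional,
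\[
K_0(B)=\coker(1-M),\qquad K_1(B)=\ker(1-M).
\]

The group $L$ is the Grothendieck group of $F$-equivariant vector bundles $W$ on the finite set $E^0$, and $(MW)_v=\bigoplus_{s(e)=v}W_{r(e)}$. It has a basis indexed by pairs consisting of an orbit and a character of its stabilizer. The group $\widehat F$ acts by tensoring, and permutes the basis elements over each orbit transitively. Their sum over the orbit of $v$ is $[p_v]$. In particular, the coinvariants $L_{\widehat F}$ and the quotient $L/L^{\widehat F}$ are free abelian.

Let $L_0$ be the free abelian group on $E^0/F$, with the endomorphism $M'[v]=\sum_{r(e)=v}[s(e)]$. The maps
\[
\iota_S:L_0\to L_S,\qquad[v]\mapsto[p_v],
\]
intertwine $M'$ and $M_S$, and $\iota_F$ is an isomorphism onto $L^{\widehat F}$.

The next lemma combines the character decomposition of equivariant K-theory with the Bowen--Lanford calculation of zeta functions.

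\begin{lem}\label{L:zeta}
There is an $M$-invariant decomposition $L\otimes\bC=\bigoplus_{g\in F}L(g)$ such that $L(0)$ is the space of $\widehat F$-fixed vectors and
\[
\det(1-zM|_{L(g)})=\Delta_g(z)\in\bZ[z].
\]
\end{lem}

\begin{proof}
Let $E^g$ be the subgraph fixed by $g$, and let $L(g)$ be the space of $F$-invariant functions on its vertices. Sending $W$ to the functions $v\mapsto\tr(g|_{W_v})$ gives the decomposition, by character theory of the stabilizers. Tensoring with $\chi\in\widehat F$ multiplies $L(g)$ by $\chi(g)$. On $L(g)$, the map $M$ acts by
\[
(Mf)(v)=\sum_{e\in(E^g)^1,\ s(e)=v}f(r(e)),
\]
which has an integer matrix in the basis of indicator functions of orbits. Using the averaging projection onto the invariant functions, we get
\[
\tr(M^n|_{L(g)})=\frac1{|F|}\sum_{h\in F}\#\{\mu\in(E^g)^n:r(\mu)=h\cdot s(\mu)\}.
\]
The paths counted for a given $h$ correspond to the points of $Y$ fixed by $T^{nt+h}$ and $T^g$. Each such point extends uniquely to a two-sided path with the same invariance. So the count is $N(nt+h,g)$. Now apply the identity $\det(1-zC)=\exp(-\sum_n\tr(C^n)z^n/n)$.
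\end{proof}

\subsection{The determinant test}

\begin{thm}\label{T:det}
Let $\Lambda$ be a finite cofinal $k$-graph with infinitely many infinite paths, such that $\Per\Lambda$ has rank $k-1$.
\begin{itemize}
\item[(i)] $\ca(\Lambda)$ splits diagonally if and only if $\Delta_g=1$ for all $g\in F\setminus\{0\}$.
\item[(ii)] If $\Delta_g(1)=\pm1$ for all $g\in F\setminus\{0\}$, then $\ca(\Lambda)$ splits.
\item[(iii)] The converse of {\rm(ii)} holds if $\Delta_0(1)\neq0$ or if $K_0(\ca(\Lambda))$ is finite. In particular, it holds if $\Lambda$ has one vertex.
\end{itemize}
\end{thm}

\begin{proof}
(i) The map $T^g$ has a fixed point if and only if $E^g$ has a cycle. This happens if and only if some $N(a,g)$ is nonzero, that is, $\Delta_g\neq1$. Apply Lemma \ref{L:free} and Theorem \ref{T:diag}.

(ii) On $L/L^{\widehat F}$, the map $1-M$ has determinant $\prod_{g\ne0}\Delta_g(1)=\pm1$, and so is invertible. By the snake lemma, $\iota_F$ induces isomorphisms
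\[
\coker(1-M')\cong K_0(B),\qquad\ker(1-M')\cong K_1(B).
\]
The first factors through $\kappa_*$ by way of $\iota_{\bar H}$. This gives a right inverse $\alpha$ of $\kappa_*$ on $K_0$ with $\alpha\kappa_*[p_v]=[p_v]$ for all $v$. By Proposition \ref{P:Morita}, $\alpha[1]=[1]$.

If $b\in\ker(1-M')$, then $\iota_{\bar H}(b)$ is the image of an element of $K_1(A)$ in \eqref{E:Pim}. By naturality, $\kappa_*$ sends that element to $\iota_F(b)$. So $\kappa_*$ is onto on $K_1$, and it has a right inverse there because $K_1(B)$ is free. Theorem \ref{T:K} now applies.

(iii) Suppose that $A$ splits, so that $\kappa_*$ is onto by Theorem \ref{T:K}. In Proposition \ref{P:torus}, $\beta_i\circ\kappa$ is evaluation at $\epsilon_i$, which is homotopic to $\kappa$. Hence $\widehat F$ acts trivially on $K_0(B)$. Taking coinvariants is right exact, so
\[
\coker(1-M)=K_0(B)=\coker\big(1-M:L_{\widehat F}\to L_{\widehat F}\big).
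\]
The map on the right has determinant $\Delta_0(1)$. Under either hypothesis these groups are finite, and comparing their orders gives
\[
\prod_{g\in F}|\Delta_g(1)|=|\Delta_0(1)|\neq0.
\]
As the factors are integers, $\Delta_g(1)=\pm1$ for $g\neq0$.

If $\Lambda$ has one vertex, Evans's complex is the Koszul complex of the integers $1-|\Lambda^{\epsilon_i}|$. These are not all zero, since $X$ is infinite. So its homology is finite, and hence so is $K_0(A)$.
\end{proof}

By Lemma \ref{L:half}, this decides the splitting problem for every periodic single-vertex $2$-graph other than $\bN^2$, whose algebra is $C(\bT^2)$. Here is a family in which every outcome occurs.

\begin{cor}\label{C:perm}
Let $n\ge2$, and let $\pi$ be a permutation of $\{1,\dots,n\}$ of order $d$. Let $\Lambda_\pi$ be the single-vertex $2$-graph with relations $e_if_j=f_{\pi(i)}e_j$ for $1\le i,j\le n$. Then $\Per\Lambda_\pi=\bZ(d,-d)$, and the following hold.
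\begin{itemize}
\item[(i)] $\ca(\Lambda_\pi)$ splits diagonally if and only if no $\pi^j$ with $0<j<d$ has a fixed point.
\item[(ii)] $\ca(\Lambda_\pi)\cong C(\bT)\otimes\mathfrak A$ for some simple $\mathfrak A$ if and only if each $\pi^j$ with $0<j<d$ has either no fixed point or exactly two.
\end{itemize}
\end{cor}

\begin{proof}
In a path, let $e_{i(m)}$ and $f_{j(m)}$ be the edges with range at position $m$. The relations say that $j(m)=\pi(i(m))$ and $i(m+\epsilon_2)=\pi(i(m+\epsilon_1))$. So one-sided and two-sided paths are freely determined by the sequence $(i(a,0))_a$. The map $\sigma^{(a,b)}$ shifts this sequence $a+b$ times and applies $\pi^b$ to each letter.

Thus $H=\bZ(d,-d)$, and $(a,b)\mapsto(a+b,b)$ identifies $Q$ with $\bZ\times\bZ_d$. Writing $\fix$ for the number of fixed points, we have $N(a,j)=\fix(\pi^j)^{\ell(a)}$. Hence
\[
\Delta_j(z)=1-\fix(\pi^j)z.
\]
Apply Theorems \ref{T:K} and \ref{T:det}.
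\end{proof}

\begin{eg}
Let $\pi$ be a transposition. For $n=2$ the algebra splits diagonally. For $n=4$ it splits, but not diagonally. For every other $n$ it is not a tensor product of $C(\bT)$ with a simple algebra, contrary to the statements in \cite{DY1,DY2}.

The case $n=3$ can also be checked directly. The unitary $\sum_js_{f_j}s_{e_j}^*$ exhibits $A$ as $\mathcal O_3\rtimes_\pi\bZ$, which has finite K-theory by the Pimsner--Voiculescu sequence. Diagonalizing $\pi$ shows that the quotient $\mathcal O_3\rtimes_\pi\bZ_2$ is the simple graph algebra with matrix $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, whose $K_0$-group is $\bZ$. If $A$ were $C(\bT)\otimes\mathfrak A$ with $\mathfrak A$ simple, then $\mathfrak A$ would be this quotient, and $K_0(A)$ would be infinite.
\end{eg}

Some hypothesis is needed in Theorem \ref{T:det} (iii).

\begin{eg}
Let $E$ have vertices $v$ and $w$, two loops at $v$, three loops at $w$, one edge from $w$ to $v$, and two edges from $v$ to $w$. Let $\bZ$ act by exchanging the last two edges, and let $\Lambda$ be the crossed product $2$-graph \cite{FPS}. Then $H=\bZ(0,2)$ and $Y=X=E^\infty$.

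The group $L$ is free of rank two over $\bZ[\chi]/(\chi^2-1)$, and
\[
M-1=\begin{pmatrix}1&1+\chi\\1&2\end{pmatrix}
\]
is equivalent over this ring to $\operatorname{diag}(1,1-\chi)$. So $\Delta_0(1)=0$ and $\Delta_1(1)=2$, while $K_0(B)\cong K_1(B)\cong\bZ$ with trivial dual action. By \eqref{E:mt}, $\kappa_*$ is onto, and so has a right inverse. The relation $[p_v]=2[p_v]+[p_w]$ gives $[1_A]=0$. Hence $A$ splits by Theorem \ref{T:K}.
\end{eg}

\section{A Graph Algebra with No Cartan Subalgebra}

For uniform graphs, the cycline subalgebra is Cartan. We now show that, without uniformity, there need not be any Cartan subalgebra. Recall that a Cartan subalgebra is a MASA that contains an approximate unit, is the range of a faithful conditional expectation, and has normalizers with dense span. It has nonzero intersection with every nonzero ideal \cite{BNRSW,NR}.

Write $I^\perp$ for the annihilator of an ideal $I$. The following lemma is close to the results of \cite{BFPR} on quotients by regular ideals.

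\begin{lem}\label{L:central}
Let $D$ be a Cartan subalgebra of a separable C*-algebra $C$, with expectation $\Phi$, and let $I$ be an ideal of $C$. If $z\in C$ is central modulo $I^\perp$, then $z-\Phi(z)\in I^\perp$.
\end{lem}

\begin{proof}
Let $d\in D\cap I$. For $d'\in D$ we have $[zd,d']=[z,d']d\in I^\perp I=0$. So $zd\in D$, and $zd=\Phi(zd)=\Phi(z)d$. Thus $a=z-\Phi(z)$ annihilates the closed span $J$ of $(D\cap I)C$.

If $n$ is a normalizer and $d\in D\cap I$, then $b=ndd^*n^*\in D\cap I$, and $nd=\lim_mb^{1/m}nd\in J$. Hence $J$ is a two-sided ideal. The ideal $J^\perp\cap I$ meets $D$ inside $J^\perp\cap J=0$, so it is zero. Since $a\in J^\perp$, we conclude that $aI=0$.
\end{proof}

We combine this with the fact that a normal Fredholm operator has index zero. That fact is used in \cite{KS} to constrain the Cartan subalgebras of the Toeplitz algebra.

\begin{thm}\label{T:noCartan}
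There is a $2$-graph with three vertices whose C*-algebra has no Cartan subalgebra.
\end{thm}

\begin{proof}
Take vertices $o,u,w$. At each vertex $v$ place commuting loops $a_v$ and $b_v$, of degrees $(1,0)$ and $(0,1)$. Add an edge $e$ of degree $(1,0)$ from $u$ to $o$, and an edge $f$ of degree $(0,1)$ from $w$ to $o$. The relations $eb_u=b_oe$ and $fa_w=a_of$ complete the factorization rules of a $2$-graph $\Lambda$.

Let $x_v$ be the path that stays at $v$. Then $X$ has three orbits:
\[
\{x_o\},\qquad O_u=\{x_u\}\cup\{a_o^nex_u:n\ge0\},\qquad O_w=\{x_w\}\cup\{b_o^nfx_w:n\geq0\}.
\]
The last two consist of isolated points and accumulate at $x_o$. Let $I_u$ and $I_w$ be the corresponding ideals of $A=\ca(\Lambda)$. By amenability, $A/I_w=\ca_r(G|_{\overline{O_u}})$. The ideal $I_u$ is essential in this quotient, since $O_u$ is dense in $\overline{O_u}$. So $I_u^\perp=I_w$.

Put $z=s_{b_o}+s_{b_u}+s_f$. Its image in $A/I_w$ is the indicator function of $\{(x,(0,1),x):x\in\overline{O_u}\}$, which is central. If $A$ had a Cartan subalgebra, Lemma \ref{L:central} would give a normal element $z'\in A$ with $z-z'\in I_w$.

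In the path representation on $\ell^2(O_w)$, the ideal $I_w$ acts by compact operators, while $z$ acts as the unilateral shift
\[
x_w\mapsto fx_w\mapsto b_ofx_w\mapsto b_o^2fx_w\mapsto\cdots.
\]
So $z'$ would act as a normal Fredholm operator of index $-1$, which is impossible.
\end{proof}

\end{document}
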